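\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\sch}{\mathrm{sch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\proj}{\mathrm{pr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\scpr}[1]{\langle #1 \rangle}

\title{Higher signatures of families, by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebert determined which cohomology classes of a surface group can have nonzero
higher signatures in families of odd-dimensional manifolds. His proof uses index
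theory for families and the work of Galatius and Randal-Williams. We derive the
whole theorem from Hirzebruch's signature theorem, by cutting an odd-dimensional
base into two handlebodies and by iterating one branched covering. The first of
these arguments also proves Ebert's general vanishing theorem for flat hermitian
bundles, given the classical twisted signature formula for a single manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\pi:E\to X$ be a bundle of closed oriented smooth $n$-manifolds, with
vertical tangent bundle $T_vE$. If $G$ is a discrete group, a map $f:E\to BG$
and a class $u\in H^p(BG;\bQ)$ give rise to tautological classes
\[
\kappa_{\cL_k,u}(E,f):=\pi_!(\cL_k(T_vE)\cup f^*u)\in H^{4k+p-n}(X;\bQ).
\]
Here $\pi_!$ is integration over the fibre, and $\cL=\sum_k\cL_k$ is the
multiplicative class of the series $\frac{x/2}{\tanh(x/2)}$, so that $4^k\cL_k$
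is Hirzebruch's class $L_k$. Over a point, these are Novikov's higher
signatures. For odd $n$ and $u=1$ they are all zero \cite{Ebert13}. The purpose
of this note is to give a short proof of the main result of \cite{Ebert24},
which describes what happens for surface groups.

\begin{thm}[{Ebert \cite[Theorem 1.1]{Ebert24}}]\label{thm:main}
Let $\Sigma_g= B\pi_1(\Sigma_g)$ be the closed oriented surface of genus
$g\geq 1$. Fix nonzero classes $w\in H^1(\Sigma_g;\bQ)$ and
$u\in H^2(\Sigma_g;\bQ)$.
\begin{enumerate}
\item Whenever $1\leq m\leq 2k$, we have $\kappa_{\cL_k,w}(E,f)\neq0$ for some
bundle $E\to X$ of closed oriented $(2m+1)$-manifolds and some
$f:E\to\Sigma_g$.
\item If $g=1$, the same holds for $\kappa_{\cL_k,u}(E,f)$.
\item If $g\geq2$, then $\kappa_{\cL_k,u}(E,f)=0$ for all $k$, all bundles
$E\to X$ of closed oriented odd-dimensional manifolds and all
$f:E\to\Sigma_g$.
\end{enumerate}
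\end{thm}

In \cite{Ebert24}, part (3) is deduced from a more general statement, which we
prove as well. A \emph{flat hermitian bundle} $V$ is a local system of
finite-dimensional complex vector spaces with a nondegenerate, possibly
indefinite, hermitian form. Those of type $(p,q)$ are classified by maps to
$B\Un(p,q)^\delta$. As a vector bundle, $V$ is the orthogonal sum of a positive
definite subbundle $V_+$ and a negative definite one $V_-$, and one puts
$\sch(V):=\ch(V_+)-\ch(V_-)$.

\begin{thm}[{Ebert \cite[Theorem 1.4]{Ebert24}}]\label{thm:vanishing}
If $\pi:E\to X$ is a bundle of closed oriented odd-dimensional manifolds, then
$\pi_!(\cL(T_vE)\cup\sch(V))=0$ for every flat hermitian bundle $V$ on $E$.
\end{thm}

Ebert obtains Theorem \ref{thm:vanishing} from an index theorem for families of
odd twisted signature operators, and Theorem \ref{thm:main} (1) and (2) from the
homology of stable moduli spaces of manifolds \cite{GRW17}. We use neither.
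Apart from basic differential topology, our proof of Theorem \ref{thm:main}
needs Hirzebruch's signature theorem and Serre's theorem that rational homology
is framed bordism. It has two ingredients.

The first is that a manifold which fibres over an odd-dimensional base has
signature zero. This was stated by Atiyah \cite{Atiyah} and proved by Meyer
\cite{Meyer}, who follows the signature through the spectral sequence of the
bundle; see also \cite{LR}. In \S\ref{sec:vanishing} we write down a lagrangian
instead: the base is a union of two handlebodies, each of which can be deformed
into the other, and we take the classes that vanish over either of them. To pass
from signatures to tautological classes, we evaluate on stably framed manifolds,
as Randal-Williams does in the untwisted case \cite[\S2.5]{RW}. This gives
Theorem \ref{thm:vanishing}.

The second ingredient, constructed in \S\ref{sec:surface}, is a tower of surface
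bundles over $\Sigma_g$ whose characteristic numbers are nonzero multiples of
$2-2g$. It is a version of the branched coverings of Kodaira \cite{Kodaira} and
Atiyah \cite{Atiyah}, which Miller \cite{Miller} and Morita \cite{Morita}
iterated to detect tautological classes. We branch along the diagonal alone and
use all homomorphisms to a finite group at once. This device comes from the
Kodaira--Parshin families (see \cite{LV}, and compare \cite{CP}), and it reduces
the computation to one line. The first bundle of the tower turns the higher
signature of $u$ into an ordinary signature, which proves (3); this use of
Atiyah's examples is known, see \cite[\S2.3]{MTW}. Products of bundles from the
tower, formed as in \cite{Ebert11}, prove (1) and (2) in
\S\ref{sec:nontriviality}.

Parts (1) and (2) have a generalization to other groups
\cite[Theorem 1.2]{Ebert24}. Our examples recover it only in the range of
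degrees given in Remark \ref{rem:general}.

\section{Proof of the vanishing theorem}\label{sec:vanishing}

\subsection{Signatures over an odd-dimensional base}

Let $M$ be a closed oriented smooth $2d$-manifold and let $V$ be a flat
hermitian bundle on $M$, with form $\eta$. By Poincar\'e duality,
\[
\lambda(x,y):=(\sqrt{-1})^{d}\scpr{\eta(x\cup y),[M]}
\]
is a nondegenerate hermitian form on $H^d(M;V)$. Its signature is given by
\begin{equation}\label{eqn:signature}
\sign(M;V)=\pm2^d\scpr{\cL(TM)\cup\sch(V),[M]},
\end{equation}
with a sign that depends only on $d$. This is the signature theorem of Atiyah,
Lusztig and Meyer \cite{Atiyah,Lusztig,Meyer}. For Theorem \ref{thm:main} we
only need the case where $V=\bC$ and $d$ is even, which is Hirzebruch's theorem
\cite[\S19]{MilSta}.

\begin{prop}\label{prop:lagrangian}
If there is a smooth fibre bundle $\pi:M\to B$ over a closed manifold of odd
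dimension, then $\sign(M;V)=0$.
\end{prop}

\begin{proof}
Let $\dim B=2s+1$. Choose a self-indexing Morse function $h:B\to\bR$
\cite[\S4]{Milnor}, and put
\[
B_0:=\{h\leq s+\tfrac12\},\qquad B_1:=\{h\geq s+\tfrac12\},\qquad
M_j:=\pi^{-1}(B_j).
\]
Let $K_j$ be the kernel of the restriction $H^d(M;V)\to H^d(M_j;V)$.

We first show that $K_0=K_1$. The functions $h$ and $-h$ show that each $B_j$
consists of handles of index $\leq s$, and that $B$ is obtained from it by
attaching handles of index $\geq s+1$. So $B_j$ has the homotopy type of a
complex of dimension $\leq s$, and the pair $(B,B_{1-j})$ is $s$-connected.
Hence the inclusion $B_j\to B$ is homotopic to a map into $B_{1-j}$. Lifting the
homotopy, we see that the inclusion $M_j\to M$ is homotopic to a map into
$M_{1-j}$. As $V$ is a local system, homotopic maps into $M$ have the same
kernel on $H^d(M;V)$. Thus $K_{1-j}\subset K_j$ for $j=0,1$.

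Next we show that $K_0^\perp=K_1$. The space $K_0$ is the image of
$H^d(M,M_0;V)\cong H^d(M_1,\partial M_1;V)$. If $x$ is the image of $x'$, then
\[
\scpr{\eta(x\cup y),[M]}=\scpr{\eta(x'\cup y|_{M_1}),[M_1,\partial M_1]}.
\]
By Poincar\'e--Lefschetz duality, this vanishes for all $x'$ if and only if
$y|_{M_1}=0$.

So $K_0=K_0^\perp$ is an isotropic subspace of half the dimension, and $\lambda$
has signature zero.
\end{proof}

\subsection{From signatures to tautological classes}

By the Pontrjagin--Thom construction and Serre's finiteness theorem
\cite{Serre}, the map $\Omega_*^{\mathrm{fr}}(X)\otimes\bQ\to H_*(X;\bQ)$ is an
isomorphism. So a class $c\in H^j(X;\bQ)$ is zero as soon as
$\scpr{\phi^*c,[B]}=0$ for all maps $\phi:B\to X$ from closed stably framed
$j$-manifolds.

Given such a map and a bundle $\pi:E\to X$ of closed oriented manifolds, put
$M:=\phi^*E$. After smoothing the transition functions, $M\to B$ is a smooth
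bundle of closed oriented manifolds. Since $TB$ is stably trivial,
$\cL(TM)=\cL(T_vM)$. For $y\in H^*(E;\bQ)$, with pullback $y|_M$ to $M$, we
therefore have
\begin{equation}\label{eqn:test}
\scpr{\phi^*\pi_!(\cL(T_vE)\cup y),[B]}=\pm\scpr{\cL(TM)\cup y|_M,[M]}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
All components of $\pi_!(\cL(T_vE)\cup\sch(V))$ have odd degree. So it suffices
to show that \eqref{eqn:test} vanishes when $y=\sch(V)$ and $\dim B$ is odd. By
\eqref{eqn:signature}, its right hand side is a multiple of $\sign(M;V|_M)$,
which is zero by Proposition \ref{prop:lagrangian}.
\end{proof}

\section{Surface bundles and surface groups}\label{sec:surface}

By a \emph{surface bundle} we mean a smooth bundle $\pi:S\to Y$, with $S$ and
$Y$ closed, connected and oriented, whose fibres are disjoint unions of surfaces
of positive genus. We can always make the fibres connected without changing $S$
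or $T_vS$, by replacing $Y$ with the finite covering whose points are the
components of the fibres. If $\dim S=2i$ and $e$ denotes the Euler class, put
\[
\nu(S):=\scpr{e(T_vS)^i,[S]}.
\]

\begin{lem}\label{lem:cover}
For each surface bundle $\pi:S\to Y$, there is a surface bundle $S'\to S$ such
that $\nu(S')=-c\,\nu(S)$ for some $c>0$.
\end{lem}

\begin{proof}
We may assume that $\pi$ has connected fibres. View $P:=S\times_YS$ as a bundle
over $S$ by means of $\proj_1$, so that $T_vP=\proj_2^*T_vS$. Let
$\Delta\subset P$ be the diagonal. Then $P\setminus\Delta\to S$ is a bundle
whose fibre over $x$ is the punctured surface
$F_x:=\pi^{-1}(\pi(x))\setminus\{x\}$.

\emph{The covering.} The groups $\pi_1(F_x,y)$, for
$(x,y)\in P\setminus\Delta$, form a local system. Hence the finite sets
\[
\Hom(\pi_1(F_x,y),\mathfrak{S}_3),
\]
where $\mathfrak{S}_3$ is the symmetric group, are the fibres of a covering of
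$P\setminus\Delta$. The monodromy along a loop $\gamma$ in $F_x$ conjugates a
homomorphism $\rho$ by $\rho(\gamma)$. If $\gamma$ is a small circle about the
puncture, then $\gamma=\prod_j[\alpha_j,\beta_j]$ in a suitable basis of the
free group $\pi_1(F_x,y)$. So $\rho(\gamma)$ is an even permutation, and all
orbits of $\gamma$ have length $1$ or $3$. Length $3$ does occur: if $\rho$
sends $\alpha_1$ to $(12)$, $\beta_1$ to $(23)$ and the other generators to $1$,
then $\rho(\gamma)$ is a $3$-cycle, which does not commute with
$\rho(\alpha_1)$. Let $C$ be the component of the covering that contains this
$\rho$.

Over a small ball $U\subset S$, the fibrewise exponential map gives oriented
coordinates $(x,z)\in U\times D^2$ near $\Delta=\{z=0\}$. They are well defined
up to rotations of $D^2\subset\bC$ which depend on $x$. Over
$U\times(D^2\setminus0)$, the covering $C$ is a disjoint union of copies of
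$(x,\zeta)\mapsto(x,\zeta)$ and $(x,\zeta)\mapsto(x,\zeta^3)$, and the
coordinates $\zeta$ also change by rotations. Adding the points $\zeta=0$, we
obtain a closed connected manifold $S'$ and a branched covering $\psi:S'\to P$.
The map $\proj_1\circ\psi:S'\to S$ is a submersion whose fibres are branched
coverings of surfaces of positive genus, so it is a surface bundle. The added
points at which $\psi$ has the form $\zeta^3$ make up a submanifold $R$, and
$R\to\Delta\cong S$ is a covering of some degree $t>0$. The normal bundle of $R$
is $T_vS'|_R$.

\emph{The computation.} Put $a:=e(T_vS')$ and $b:=\psi^*e(T_vP)$, and let $r$ be
the Poincar\'e dual of $R$. Choose a complex structure on $T_vP$ for which $z$
is fibrewise holomorphic near $\Delta$. It lifts to one on $T_vS'$ for which
$\zeta$ is fibrewise holomorphic. The vertical derivative of $\psi$ is then a
section of the complex line bundle $\Hom(T_vS',\psi^*T_vP)$, which equals
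$3\zeta^2$ near $R$ and has no other zeros. Therefore $b-a=2r$. Since
$r|_R=a|_R$, it follows that $b|_R=3a|_R$.

Let $\dim S=2i$. The class $b$ is the pullback of $e(T_vS)$ along
$\proj_2\circ\psi:S'\to S$. Hence $b^{i+1}=0$ and $\scpr{b^i,[R]}=t\,\nu(S)$,
and so
\[
-\nu(S')=\scpr{b^{i+1}-a^{i+1},[S']}
=2\sum_{j=0}^i\scpr{a^jb^{i-j},[R]}
=2t\sum_{j=0}^i3^{-j}\,\nu(S).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:tower}
For $g\geq2$, there is a tower of surface bundles
$\cdots\to S_3\to S_2\to S_1=\Sigma_g$ with
$\scpr{\cL_k(T_vS_{2k}),[S_{2k}]}\neq0$ for all $k\geq1$. Here $T_vS_i$ refers
to the bundle $S_i\to S_{i-1}$.
\end{cor}

\begin{proof}
The bundle $\Sigma_g\to*$ has $\nu=2-2g\neq0$. Iterating Lemma \ref{lem:cover}
gives a tower with $\nu(S_i)\neq0$ for all $i$. For an oriented plane bundle,
$\cL_k=\frac{B_{2k}}{(2k)!}e^{2k}$, and the Bernoulli number $B_{2k}$ is
nonzero.
\end{proof}

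\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $\sigma:S_2\to\Sigma_g$ be the first bundle of the tower. The components of
$\sigma_!\cL(T_vS_2)$ have degrees $4j-2$, so this class lies in
$H^2(\Sigma_g;\bQ)\cong\bQ$. It is nonzero by Corollary \ref{cor:tower}. After
rescaling $u$, we may assume that $u=\sigma_!\cL(T_vS_2)$.

We must show that \eqref{eqn:test} vanishes when $y=f^*u$ and $B$ has the odd
dimension $4k+2-n$. Let $f':M\to\Sigma_g$ be a smooth map homotopic to
$M\to E\to\Sigma_g$, and let $N\to M$ be the pullback of $\sigma$ along $f'$.
Then $\dim N=4k+4$, and $TN$ is the sum of the pullbacks of $TM$ and $T_vS_2$.
Integration over the fibres of $N\to M$ and Hirzebruch's theorem give
\[
\scpr{\cL(TM)\cup(f')^*u,[M]}=\scpr{\cL(TN),[N]}=4^{-k-1}\sign(N).
\]
The composition $N\to M\to B$ is a proper submersion, hence a fibre bundle. So
$\sign(N)=0$ by Proposition \ref{prop:lagrangian}.
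\end{proof}

\section{The nontriviality statements}\label{sec:nontriviality}

The remaining examples are products of bundles from the tower with projective
planes and circles. We begin with even-dimensional fibres.

\begin{lem}\label{lem:even}
For $1\leq m\leq2k$, there is a smooth bundle $Z\to Y$ with connected
$2m$-dimensional fibres, where $Z$ and $Y$ are closed and oriented, such that
$\dim Z=4k$ and $\scpr{\cL_k(T_vZ),[Z]}\neq0$.
\end{lem}

\begin{proof}
Since $\cL$ is multiplicative, products of bundles show that the set of pairs
$(m,k)$ for which such a bundle exists is closed under addition. It contains
$(1,k)$ for each $k\geq1$, by Corollary \ref{cor:tower} (after making the fibres
connected). It contains $(2,1)$, because of $\mathbb{CP}^2\to*$. The other pairs
are obtained inductively, as $(2,k)=(1,1)+(1,k-1)$ for $k\geq2$, and
$(m,k)=(2,1)+(m-2,k-1)$ for $3\leq m\leq2k$.
\end{proof}

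\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
Take $Z\to Y$ from Lemma \ref{lem:even}. For (1), choose a loop
$\gamma:S^1\to\Sigma_g$ with $\scpr{\gamma^*w,[S^1]}\neq0$. Let
$E:=Z\times S^1\to Y$, and let $f$ be the projection to $S^1$ followed by
$\gamma$. The fibres have dimension $2m+1$, and $T_vE$ is the pullback of
$T_vZ\oplus\bR$. Thus
\[
\scpr{\kappa_{\cL_k,w}(E,f),[Y]}
=\pm\scpr{\cL_k(T_vZ),[Z]}\,\scpr{\gamma^*w,[S^1]}\neq0.
\]
For (2), put a second circle into the base: let
$E:=Z\times S^1\times S^1\to Y\times S^1$, and let $f$ be the projection to
$S^1\times S^1=\Sigma_1$. In the same way,
\[
\scpr{\kappa_{\cL_k,u}(E,f),[Y\times S^1]}
=\pm\scpr{\cL_k(T_vZ),[Z]}\,\scpr{u,[\Sigma_1]}\neq0.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:general}
Let $G$ and $H$ be any groups, and let $v\in H^q(BG;\bQ)$ and $w\in H^p(BH;\bQ)$
be nonzero. Choose closed stably framed manifolds $N_v\to BG$ and $N_w\to BH$ on
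which these classes evaluate nontrivially. The bundle
$Z\times N_v\times N_w\to Y\times N_w$ has fibres of dimension $2m+q$, and the
same computation gives $\kappa_{\cL_k,v\times w}\neq0$. In the notation of
\cite[Theorem 1.2]{Ebert24}, the choice $(m,k)=(m_0+2k_1,k_0+k_1)$ proves that
result whenever $4k_0\geq2m_0$. We give no new proof in its remaining range
$2m_0-p\leq4k_0<2m_0$, which plays no role in Theorem \ref{thm:main}.
\end{rem}

\end{document}
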